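\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}

\title[Witt and Poisson algebras are equationally Noetherian]{A short proof that Witt and symplectic Poisson algebras are equationally Noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhalev, Mustafa and Umirbaev proved that the Witt algebra $W_m$, the left-symmetric Witt algebra $L_m$, the symplectic Poisson algebra $P_m$, and the free algebras of the varieties they generate are equationally Noetherian. Their proof rests on the Ritt--Raudenbush basis theorem. We give a self-contained proof, valid over every domain of characteristic zero. In place of the basis theorem it uses a minimal bad sequence and one cancellation of leading terms. It needs no ideals, no characteristic sets and no reduction algorithm.
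\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $R$ be a commutative ring with $1$. A \emph{differential ring} is a commutative ring $D$ with $1$ and with commuting derivations $\delta_1,\dots,\delta_r$. In a \emph{differential $R$-algebra} the derivations are $R$-linear. From such an algebra $D$ one builds the following $R$-algebras.
\begin{itemize}
\item For $r=m$: the module $L(D)=D^m$ with the product $(a\circ b)_k=\sum_{i=1}^m a_i\,\delta_i b_k$.
\item For $r=m$: the module $W(D)=D^m$ with the bracket $[a,b]=a\circ b-b\circ a$.
\item For $r=2m$: the commutative algebra $P(D)=D$ with the additional bracket
\[
\{a,b\}=\sum_{i=1}^m(\delta_{2i-1}a\;\delta_{2i}b-\delta_{2i}a\;\delta_{2i-1}b).
\]
The unit may be included in the signature or not.
\end{itemize}
Let $A$ be any one of $L,W,P$. Thus $A(D)=D^s$ as a set, with $s=m$ or $s=1$. For
\[
C=R[x_1,\dots,x_r],\qquad \delta_i=\partial/\partial x_i,
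\]
the algebra $A(C)$ is $L_m$, $W_m$ or $P_m$, respectively.

For $\alpha\in\N^r$ put $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_r^{\alpha_r}$. The ring $D\{y_1,\dots,y_n\}$ of \emph{differential polynomials} is the polynomial ring over $D$ in the variables $\delta^\alpha y_\ell$, with the derivations extended in the evident way. The same notation is used for infinitely many $y$'s. For a set $X$, let
\[
E_X=R\{y_{\xi,k}:\xi\in X,\ 1\le k\le s\},\qquad
Y_\xi=(y_{\xi,1},\dots,y_{\xi,s})\in A(E_X),
\]
where the derivations are zero on $R$.

An \emph{equation} over an $R$-algebra $B$ has the form $t(z_1,\dots,z_n)=0$. Here $t$ is a term built from the unknowns and from arbitrary elements of $B$, its \emph{coefficients}, by the operations of $B$, including the $R$-module operations. The \emph{Zariski topology} on $B^n$ is the coarsest topology in which all solution sets are closed. As in \cite{MMU}, $B$ is \emph{equationally Noetherian} if this topology is Noetherian for every $n$. Every system in finitely many unknowns is then equivalent to a finite subsystem: take one with a minimal solution set.

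\begin{theorem}\label{main}
Let $A$ be $L$, $W$ or $P$.
\begin{enumerate}
\item[(a)] Suppose that the additive group of $R$ is torsion-free. For every set $X$, the subalgebra of $A(E_X)$ generated by the $Y_\xi$ is free on these generators in the variety generated by $A(C)$.
\item[(b)] Suppose that $R$ is a domain of characteristic zero. Then $A(C)$ and all free algebras, of any rank, of the variety it generates are equationally Noetherian.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Mikhalev, Mustafa and Umirbaev proved (a) for $R\supseteq\Q$ and finite $X$ \cite[Theorems 3, 5]{MMU}. They proved (b) for domains $R\supseteq\Q$ with the ascending chain condition on radical ideals \cite[Theorems 4, 6 and Corollaries 7, 8]{MMU}. Theirs is the only earlier proof I know. It rewrites equations as differential equations and quotes the Ritt--Raudenbush basis theorem \cite{Rau,Ritt,Kol}.

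The difficulty lies in this finiteness statement for differential equations, and it cannot be bypassed. Indeed, in $P_m$ we have $\delta_{2i}f=\{x_{2i-1},f\}$ and $\delta_{2i-1}f=\{f,x_{2i}\}$, so every algebraic partial differential equation over $C$ is an equation over $P_m$.

The standard proof of the basis theorem \cite[Chapters 0, I, III]{Kol} combines four ingredients:
\begin{enumerate}
\item[(i)] a product formula for radical differential ideals;
\item[(ii)] the existence and primality of a maximal counterexample;
\item[(iii)] autoreduced sets, their well-ordering, and characteristic sets;
\item[(iv)] Ritt's reduction algorithm.
\end{enumerate}
Recent basis theorems follow the same plan \cite{LS,Bur}. Kaplansky's short account \cite{Kap} avoids (iii), but it treats a single derivation, which covers only $L_1$ and $W_1$.

\subsection*{What is new}
The contribution is the proof in Section~\ref{core}. It establishes the required classical finiteness statement for any number of derivations and unknowns at once. Ingredients (i)--(iii) disappear, and (iv) shrinks to a single subtraction. Not even Hilbert's basis theorem is used. To my knowledge this argument is new.

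Section~\ref{deduction} deduces Theorem~\ref{main} without the coproducts, linearization of identities and quoted transfer principles used in \cite{MMU}. The weaker hypotheses on $R$ are a by-product. For (b) they could also be reached from the classical theorem by passing to fraction fields.

Sections \ref{core} and \ref{deduction} are the whole proof. Section~\ref{full} is a complement, showing that the same argument gives the full basis theorem.

\subsection*{Borrowed ideas}
The passage to differential polynomials and the elements $Y_\xi$ are from \cite{MMU}. Leaders, initials and separants are Ritt's tools, and the lower-rank polynomials in \eqref{lower} are familiar from the classical proof; see \cite{Kap}. Minimal bad sequences are due to Nash-Williams \cite{NW}, and Goubault-Larrecq \cite{GL} applied them to Noetherian spaces. Choosing successive polynomials of least degree and then cancelling a leading term is the pattern of Sarges's proof of Hilbert's basis theorem \cite{Sar}.

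\section{Solution sets of differential equations}\label{core}

Let $D$ be a differential ring that is a domain of characteristic zero. A subset of $D^n$ is \emph{Kolchin closed} if it is the common zero set of a subset of $D\{y_1,\dots,y_n\}$. These are the closed sets of a topology: since $D$ is a domain, the union of two of them is defined by the pairwise products of their equations.

\begin{theorem}[Ritt, Raudenbush, Kolchin]\label{kolchin}
The Kolchin topology on $D^n$ is Noetherian.
\end{theorem}

We first fix the usual notation. Order the variables $\delta^\alpha y_\ell$ lexicographically by $(\ell,\alpha_1,\dots,\alpha_r)$. This is a well-order, $u<\delta_iu$, and $u<v$ implies $\delta_iu<\delta_iv$.

For a differential polynomial $f\notin D$, the \emph{leader} $u$ is the greatest variable occurring in $f$, and the \emph{degree} $d$ is the degree of $f$ in $u$. The \emph{initial} $I$ is the coefficient of $u^d$, and the \emph{separant} is $S=\partial f/\partial u$, which is nonzero. The \emph{rank} of $f$ is the pair $(u,d)$. Ranks are compared lexicographically, and the elements of $D$ share one further rank below all these. Thus ranks are well-ordered, and
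\begin{equation}\label{lower}
I,\quad f-u^dI,\quad S,\quad d\cdot f-uS\qquad\text{all have lower rank than }f.
\end{equation}
For $\theta=\delta^\alpha\ne1$ we also have
\begin{equation}\label{chain}
\theta f=S\cdot\theta u+(\text{a polynomial in variables less than }\theta u).
\end{equation}
For $\theta=\delta_i$ this is the chain rule. It shows that $\delta_if$ has leader $\delta_iu$ and separant $S$, so the general case follows by induction.

\begin{proof}[Proof of Theorem~\ref{kolchin}]
Call an infinite sequence $f_1,f_2,\dots$ in $D\{y_1,\dots,y_n\}$ \emph{bad} if for every $j$ there is a point $a_j\in D^n$ with
\begin{equation}\label{bad}
f_1(a_j)=\dots=f_{j-1}(a_j)=0,\qquad f_j(a_j)\ne0 .
\end{equation}
A chain $Z_1\supsetneq Z_2\supsetneq\cdots$ of closed sets gives a bad sequence: take $a_j\in Z_j\setminus Z_{j+1}$, and let $f_j$ be a defining polynomial of $Z_{j+1}$ that is nonzero at $a_j$.

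Suppose, then, that a bad sequence exists. Choose $f_1,f_2,\dots$ in turn, with $f_j$ of least rank such that $f_1,\dots,f_j$ begins a bad sequence. The resulting sequence is bad, because \eqref{bad} involves only its first $j$ terms. Fix points $a_j$ as in \eqref{bad}. Since $f_j(a_j)\ne0=f_j(a_{j+1})$, no $f_j$ lies in $D$. Write $u_j,d_j,I_j,S_j$ for the leader, degree, initial and separant of $f_j$.

\medskip\noindent\textbf{Step 1.}
\emph{If $g$ has lower rank than $f_i$, and $g(a_j)=0$ for infinitely many $j$, then $g(a_i)=0$.}

Let $g$ vanish at $a_{j_1},a_{j_2},\dots$, where $i<j_1<j_2<\cdots$. If $g(a_i)\neq0$, then
\[
f_1,\dots,f_{i-1},\ g,\ f_{j_1},f_{j_2},\dots
\]
is bad, with points $a_1,\dots,a_i,a_{j_1},a_{j_2},\dots$. This contradicts the choice of $f_i$.

\medskip\noindent\textbf{Step 2.}
\emph{Each of $I_i$ and $S_i$ vanishes at $a_j$ for only finitely many $j$.}

Suppose that $S_i$ vanishes at $a_j$ for infinitely many $j$. Then so does $d_if_i-u_iS_i$, because $f_i(a_j)=0$ for $j>i$. By \eqref{lower} and Step~1, both polynomials vanish at $a_i$. Hence $d_if_i(a_i)=0$, which contradicts \eqref{bad} in characteristic zero. For $I_i$, argue in the same way with $f_i-u_i^{d_i}I_i$.

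\medskip\noindent\textbf{Step 3.}
\emph{Cancelling a leading term gives a contradiction.}

Every sequence in $\N$ has a nondecreasing subsequence: repeatedly pick a least term among those after the last one picked. So, passing to a subsequence finitely many times, we find an infinite set $J$ of indices along which all $u_j$ are derivatives of the same $y_\ell$, and along which $d_j$ and the exponents of $\delta_1,\dots,\delta_r$ in $u_j$ are nondecreasing. (This is Dickson's lemma.)

Let $i=\min J$. By Step~2 there is $j>i$ in $J$ with $I_i(a_j)\ne0$ and $S_i(a_j)\neq0$. Then $d_i\le d_j$, and $u_j=\theta u_i$ for some $\theta=\delta^\alpha$. The polynomial $\theta f_i$ has leader $u_j$. Its initial $h$ and degree $e$ are $(h,e)=(I_i,d_i)$ if $\theta=1$, and $(h,e)=(S_i,1)$ otherwise, by \eqref{chain}. In both cases $h(a_j)\ne0$ and $e\le d_j$. Put
\[
g=h\,f_j-I_j\,u_j^{\,d_j-e}\,\theta f_i .
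\]
No variable greater than $u_j$ occurs here, and the terms in $u_j^{d_j}$ cancel. So $g$ has lower rank than $f_j$. For $k\ge j$ we have $(\theta f_i)(a_k)=\theta\bigl(f_i(a_k)\bigr)=0$, and therefore
\[
g(a_k)=h(a_k)\,f_j(a_k).
\]
This is zero for all $k>j$ and nonzero for $k=j$, contradicting Step~1.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{deduction}

We use only one property of $A$: in coordinates, each operation of $A(D)=D^s$ is given by differential polynomials over $R$ that do not depend on $D$.

\begin{lemma}\label{taylor}
If the additive group of $R$ is torsion-free and $0\ne f\in R\{y_1,\dots,y_n\}$, then $f(c)\ne0$ for some $c\in C^n$.
\end{lemma}

\begin{proof}
Put $c_\ell=\sum_\alpha \lambda_{\ell,\alpha}x^\alpha$, with one integer parameter $\lambda_{\ell,\alpha}$ for each variable $\delta^\alpha y_\ell$ occurring in $f$. The constant term of $f(c)$ is obtained from $f$ by the substitution $\delta^\alpha y_\ell\mapsto\alpha_1!\cdots\alpha_r!\,\lambda_{\ell,\alpha}$. As $R$ is torsion-free, this is a nonzero polynomial in the parameters. A nonzero polynomial over a torsion-free ring is nonzero at some integer point, by Vandermonde's determinant applied to one variable at a time.
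\end{proof}

\begin{proof}[Proof of (a)]
Let $t(z_1,\dots,z_n)$ be a term without coefficients, and let $\xi_1,\dots,\xi_n\in X$ be distinct. Then $t(Y_{\xi_1},\dots,Y_{\xi_n})$ is an $s$-tuple of differential polynomials over $R$. By induction on $t$, its value at a point $c\in C^{sn}=A(C)^n$ is $t(c)$. By Lemma~\ref{taylor}, it is therefore zero if and only if $t=0$ is an identity of $A(C)$. So the relations among the $Y_\xi$ are exactly the identities of $A(C)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of (b)]
Let $D$ be a differential $R$-algebra that is a domain of characteristic zero, and let $B$ be any subalgebra of $A(D)$. Regard $B^n$ as a subset of $D^{sn}$. By induction on terms, an equation over $B$ in $n$ unknowns amounts to $s$ differential polynomial equations over $D$ in the $sn$ coordinates. Hence every Zariski closed subset of $B^n$ is closed in the topology induced by the Kolchin topology of $D^{sn}$. A subspace of a Noetherian space is Noetherian, so $B$ is equationally Noetherian by Theorem~\ref{kolchin}.

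Both $C$ and $E_X$ are polynomial rings over $R$, hence domains of characteristic zero. Taking $D=C$ proves the claim for $A(C)$. Taking $D=E_X$ proves it for the free algebras, by (a).
\end{proof}

\begin{remark}
In \cite{MMU} the free algebras are reached through quoted principles that transfer equational Noetherianity from an algebra to its direct powers and to the free algebras of its variety. Such principles need care when every element of the new algebra may be a coefficient; compare \cite{SS}. For example, let $e_j,b_j\in W_1^{\N}$ have $d/dx$ and $x\,d/dx$, respectively, in place $j$ and zero elsewhere. Then $b_j$ satisfies $[e_i,z]=0$ exactly when $i\ne j$, so $W_1^{\N}$ is not equationally Noetherian. The proof above uses no such transfer, and allows arbitrary coefficients in any rank.
\end{remark}

\section{Complement: the full basis theorem}\label{full}

This section is not needed for Theorem~\ref{main}. It shows that the brevity of Section~\ref{core} does not come from proving less than the classical argument does.

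\begin{theorem}[Ritt, Raudenbush, Kolchin]
If a differential $\Q$-algebra $D$ satisfies the ascending chain condition on radical differential ideals, then so does $T=D\{y_1,\dots,y_n\}$.
\end{theorem}

\begin{proof}
Let ``point'' now mean a prime differential ideal $\p$ of $T$, and let $f(\p)$ be the image of $f$ in $T/\p$, a differential domain of characteristic zero.

A radical differential ideal $K$ is the intersection of the primes $\p$ minimal over it, and these are differential. Indeed, $(T/K)_\p$ is a field, so for $f\in\p$ there is $q\notin\p$ with $qf\in K$. Then $q^2\delta_if=q\,\delta_i(qf)-(\delta_iq)\,qf\in K$, so $\delta_if\in\p$. A chain $K_1\subsetneq K_2\subsetneq\cdots$ of radical differential ideals therefore gives a bad sequence: take $f_j\in K_{j+1}\setminus K_j$ and a point $\p_j\supseteq K_j$ with $f_j\notin\p_j$.

Now choose a minimal bad sequence $(f_j)$, with points $\p_j$, as in Section~\ref{core}. The only difference is that some $f_j$ may lie in $D$. The radical differential ideals $N_j=D\cap\bigcap_{k\ge j}\p_k$ of $D$ form an ascending chain, and $f_j\in D$ implies $f_j\in N_{j+1}\setminus N_j$. So only finitely many $f_j$ lie in $D$. Statements \eqref{lower} and \eqref{chain} still hold, and separants are nonzero because $D$ is a $\Q$-algebra. Steps 1--3, applied to the indices with $f_j\notin D$, give the same contradiction.
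\end{proof}

\end{document}
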